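\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{On the invariance of quadratic variation\\ for c\`adl\`ag processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\"ollmer's It\^o formula assumes only that quadratic sums converge. We show that
martingales reappear once the limit is required to be stable under changes of the
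sampling times. Let $\rho(\eps)$ measure how much the quadratic sum of an adapted
c\`adl\`ag process varies among the stopping time partitions on whose cells the process
oscillates by at most $\eps$. Up to an equivalent change of probability,
$\rho(\eps)=O(\eps)$ characterizes semimartingales among processes with summable jumps,
and a power rate characterizes the sums of a local martingale and a process of finite
$p$-variation with $p<2$. The rate $(\log 1/\eps)^{-a}$ already forces the process to be a
Dirichlet process when $a>1$. It does not when $a=1$.
\end{abstract}
\tableofcontents

\section{Quadratic variation along stopping times}

F\"ollmer \cite{F81} discovered that It\^o's formula is a statement about one path at a
time. It holds for a c\`adl\`ag function $x$ as soon as the sums
\[
Q^{\pi}_t(x)=\sum_{t_i\in\pi}\big(x(t_{i+1}\wedge t)-x(t_i\wedge t)\big)^2
\]
converge, along some partitions with vanishing mesh, to an increasing function with jumps
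$(\Delta x)^2$. Chiu and Cont \cite{CC} identified this hypothesis with a convergence in
the Skorokhod topology and applied it to processes with finite quadratic variation. These
include semimartingales and Dirichlet processes \cite{F81b,Ber,CMS,Low}.

The theory has two well-known weaknesses. First, the limit depends on the partitions: by
choosing them in view of a Brownian path, one can prescribe its quadratic variation
\cite{DOS}. Second, quadratic variation is not preserved by sums, so that in several
dimensions the covariations have to be postulated \cite[Sec.~3]{CC}. Neither difficulty
arises for semimartingales or Dirichlet processes sampled at stopping times. This raises
the converse question: \emph{which processes have a quadratic variation that is the same
for all non-anticipative ways of sampling them?}

We answer it in terms of a modulus $\rho_X(\eps)$, the largest discrepancy between the
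quadratic sums of $X$ along two stopping time partitions on whose cells $X$ oscillates by
at most $\eps$ (Definition~\ref{def:rho}). The modulus involves no conditional
expectation and no process other than $X$. In (A)--(C) the rate is required to hold under
some equivalent probability.
\begin{enumerate}
\item[(A)] A process with summable jumps is a semimartingale if and only if
$\rho_X(\eps)=O(\eps)$ (Theorem~\ref{thm:A}).
\item[(B)] A c\`adl\`ag process is the sum of a local martingale and a process of finite
$p$-variation for some $p<2$ if and only if $\rho_X(\eps)=O(\eps^\alpha)$ for some
$\alpha>0$ (Theorem~\ref{thm:B}).
\item[(C)] If $\sum_j\rho_X(2^{-j})\log j<\infty$, then $X$ is a Dirichlet process: the
Lebesgue decomposition of $[X]$ comes from a decomposition $X=M+A$, where $M$ is a
continuous local martingale, $[M]=[X]^c$ and $[A]=\sum(\Delta X)^2$
(Theorem~\ref{thm:C}).
\item[(D)] Conclusion (C) fails at every regular rate which is not summable over dyadic
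scales. At such a rate even the covariation with a Brownian motion may not exist
(Theorem~\ref{thm:D}).
\end{enumerate}
Thus the processes on which F\"ollmer's calculus is H\"older stable under sampling are
exactly the sums of an It\^o integrator and a Young integrator. On the scale of rates
$(\log1/\eps)^{-a}$, processes of a new kind appear exactly when $a\le1$.

Invariance with respect to the partitions has been studied by Cont and Das \cite{CD} and
by Cont \cite{C26}, who derive it, within certain families of partitions, from roughness
properties of the path. Das and Schied \cite{DS} prove it along deterministic refining
partitions for random Takagi bridges. Here invariance is the hypothesis, and the structure
of the process is the conclusion. The closest results in this direction use more
information. F\"ollmer's criterion for Dirichlet processes \cite{F81b} is stated through
conditional expectations. The Bichteler--Dellacherie theorem, and its version for Riemann
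sums \cite{BS}, test a process against a whole space of integrands. Bounded expected
quadratic sums do yield a decomposition into a martingale and a remainder \cite{GR,CJMS},
but the remainder may carry all the quadratic variation. This happens for a Brownian path
revealed at time $0$, an example which also shows that deterministic partitions would not
suffice in (A)--(C).

\medskip
{\bf Outline} Section~\ref{sec:semi} shows that delaying sampling times produces
stochastic integrals, and deduces (A). Section~\ref{sec:holder} proves (B).
Section~\ref{sec:log} proves (C), by showing that the martingale parts of $X$ at different
scales become aligned. Section~\ref{sec:example} constructs a process for which they keep
rotating, which gives (D). Section~\ref{sec:appl} contains applications.

\section{Invariant quadratic variation and semimartingales}\label{sec:semi}

We work on $[0,1]$, with a filtration $(\F_t)$ satisfying the usual conditions. Processes
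are real, adapted and c\`adl\`ag, and $X^*=\sup_t|X_t|$. The letter $C$ denotes finite
constants which may change from line to line.

An \emph{optional partition} $\pi$ is a sequence of stopping times
$0=\tau_0\le\tau_1\le\dots$ which is almost surely equal to $1$ from some index on. We
identify it with a finite random set, and write $|\pi|$ for its mesh and $\pi(t)$ for its
last point in $[0,t]$. Put
\[
Q^\pi_t(X,Y)=\sum_i(X_{\tau_{i+1}\wedge t}-X_{\tau_i\wedge t})
(Y_{\tau_{i+1}\wedge t}-Y_{\tau_i\wedge t}),\qquad Q^\pi_t(X)=Q^\pi_t(X,X).
\]
We omit $t$ when $t=1$, and write $Q^\pi_t$ for $Q^\pi_t(X)$. If $\pi\subset\pi'$ and
$\tau'$ denotes the successor of $\tau$ in $\pi'$, expanding the products gives
\begin{equation}\label{eq:refine}
\begin{split}
Q^{\pi}(X,Y)-Q^{\pi'}(X,Y)=\sum_{\tau\in\pi'\setminus\pi}\Big\{&
(Y_\tau-Y_{\pi(\tau)})(X_{\tau'}-X_\tau)\\
&+(X_\tau-X_{\pi(\tau)})(Y_{\tau'}-Y_\tau)\Big\}.
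\end{split}
\end{equation}
Apply this to the processes stopped at $t$. By right-continuity, if $\lambda$ is a fixed
optional partition and $|\pi_n|\to0$ in probability, then
\begin{equation}\label{eq:fixed}
\sup_t\big|Q_t^{\pi_n\cup\lambda}(X,Y)-Q_t^{\pi_n}(X,Y)\big|\to0\quad\text{in probability.}
\end{equation}

\begin{definition}
$X$ has invariant quadratic variation if $Q^{\pi_n}(X)$ converges in probability for
every sequence of optional partitions with $|\pi_n|\to0$ in probability.
\end{definition}

\begin{definition}\label{def:rho}
Let $\Pi_\eps$ be the set of optional partitions such that, almost surely, the oscillation
of $X$ on every $[\tau_i,\tau_{i+1})$ is at most $\eps$. The modulus of invariance of $X$ is
\[
\rho_X(\eps)=\sup_{\pi,\pi'\in\Pi_\eps}\E\big[\,|Q^\pi(X)-Q^{\pi'}(X)|\wedge1\,\big].
\]
\end{definition}

The set $\Pi_\eps$ is stable under refinement. The partition of \cite{Bic,Kar},
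\begin{equation}\label{eq:BK}
\tau_{i+1}=\inf\{t>\tau_i:|X_t-X_{\tau_i}|\ge\eps\}\wedge1,
\end{equation}
belongs to $\Pi_{2\eps}$.

\begin{proposition}\label{prop:basic}
$X$ has invariant quadratic variation if and only if $\rho_X(0+)=0$. In that case there is
a process
\[
[X]_t=[X]^c_t+\sum_{s\le t}(\Delta X_s)^2,
\]
with $[X]^c$ continuous and increasing, such that $\sup_t|Q_t^{\pi_n}-[X]_t|\to0$ in
probability whenever $|\pi_n|\to0$ in probability, and whenever $\pi_n\in\Pi_{\eps_n}$
with $\eps_n\to0$.
\end{proposition}

\begin{proof}
Assume invariance. Interlacing two sequences shows that the limit does not depend on the
sequence. Let $\pi_n\in\Pi_{\eps_n}$ with $\eps_n\to0$, and add to $\pi_n$ a uniform grid
of $\lceil\eps_n^{-1/2}\rceil$ cells. By \eqref{eq:refine} each added point changes the sum
by at most $4\eps_nX^*$. So $Q^{\pi_n}$ tends to the common limit, and $\rho_X(0+)=0$.

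Conversely, assume $\rho_X(0+)=0$. Let $\pi,\pi'\in\Pi_\eps$, $0<\eta\le1$ and
$\sigma=\inf\{t:|Q^\pi_t-Q^{\pi'}_t|>\eta\}\wedge1$. Add $\sigma$ to both partitions and
let both follow $\pi$ after $\sigma$. They remain in $\Pi_\eps$, and their sums differ by
$Q^\pi_\sigma-Q^{\pi'}_\sigma$. Hence
\[
\P\big(\sup_t|Q^\pi_t-Q^{\pi'}_t|>\eta\big)\le\rho_X(\eps)/\eta .
\]
So the processes $Q^\pi$, $\pi\in\Pi_\eps$, have a uniform limit in probability $[X]$ as
$\eps\to0$. It is increasing because $Q^\pi_s\le Q^\pi_t$ when $s\in\pi$ and $s<t$. Its
jumps are $(\Delta X)^2$ because $|\Delta Q^\pi-(\Delta X)^2|\le2\eps|\Delta X|$. If
$|\pi_n|\to0$, apply \eqref{eq:fixed} with $\lambda\in\Pi_\eps$ and then let $\eps\to0$.
\end{proof}

We use the notion of Dirichlet process with jumps given in \cite{Low}.

\begin{definition}
$X$ is a Dirichlet process if $X=M+A$, where $M$ is a continuous local martingale with
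$M_0=0$, and $A$ has invariant quadratic variation with $[A]^c=0$.
\end{definition}

The next lemma is known \cite{Low}; we include its short proof.

\begin{lemma}\label{lem:dir}
Dirichlet processes form a vector space, which does not change when $\P$ is replaced by an
equivalent probability. They have invariant quadratic variation, $[X]^c=[M]$, and the
decomposition is unique.
\end{lemma}

\begin{proof}
Let $A$ and $Y$ have invariant quadratic variation, with $[A]^c=0$, and let $|\pi_n|\to0$.
Let $S$ be the step process formed by the jumps of $A$ of size greater than $\eta$. Then
$Q^{\pi_n}_t(S,Z)\to\sum_{s\le t}\Delta S_s\Delta Z_s$ for every c\`adl\`ag $Z$. It follows
that $Q_t^{\pi_n}(A-S)\to\sum_{s\le t}(\Delta A_s)^2\I_{|\Delta A_s|\le\eta}$. By the
Cauchy--Schwarz inequality, letting $\eta\to0$,
\[
Q^{\pi_n}_t(A,Y)\to\sum_{s\le t}\Delta A_s\Delta Y_s .
\]
Bilinearity now gives the vector space property, the invariance of the quadratic
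variation and $[X]^c=[M]$, hence uniqueness. Under an equivalent probability, $M$ is a
continuous local martingale plus a continuous process of finite variation, and the latter
can be added to $A$.
\end{proof}

The following lemma is the source of (A)--(C). Delaying a sampling time changes the
quadratic sum by twice the product of a past and a future increment. This product is the
gain of a bet whose stake is the past increment. The passage to smaller stakes uses a
randomization familiar from the bounded multiplier property of $L^0$; see \cite{KW}.

\begin{lemma}\label{lem:delay}
Let $(\tau_i)\in\Pi_\eps$. For $i\ge1$ let $\tau_i'\in[\tau_i,\tau_{i+1}]$ be stopping
times, and let $w_i$ be $\F_{\tau_i}$-measurable with
$|w_i|\le|X_{\tau_i}-X_{\tau_{i-1}}|$. Assume that $X$ oscillates by at most $\eps$ on
$[\tau_{i-1},\tau_{i+1})$ whenever $w_i\ne0$. Then
$S=\sum_{i\ge1}w_i(X_{\tau_i'}-X_{\tau_i})$ satisfies
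\[
\E[\,|S|\wedge\eta\,]\le C_0\sup_{\pi,\pi'\in\Pi_\eps}\E[\,|Q^\pi-Q^{\pi'}|\wedge\eta\,]
\qquad\text{for all }\eta>0,
\]
where $C_0\ge1$ is a universal constant.
\end{lemma}

\begin{proof}
Call the supremum $r$. Write $S=\sum a_iy_i$, where $a_i\in[-1,1]$ is
$\F_{\tau_i}$-measurable and
$y_i=(X_{\tau_i}-X_{\tau_{i-1}})(X_{\tau_i'}-X_{\tau_i})\I_{w_i\ne0}$.

Let $\xi_i\in\{0,1\}$ be $\F_{\tau_i}$-measurable and vanish for all $i$ of one parity. Let
$\pi$ be obtained from $(\tau_i)$ by replacing $\tau_i$ with $\tau_i'$ on
$\{\xi_iw_i\ne0\}$, and let $\pi'=\pi\cup(\tau_i)$. Both are optional and lie in
$\Pi_\eps$, and $Q^\pi-Q^{\pi'}=2\sum\xi_iy_i$. Splitting by sign and parity, we get
\begin{equation}\label{eq:signs}
\E\Big[\Big|\sum\xi_iy_i\Big|\wedge\eta\Big]\le4r
\quad\text{for all $\F_{\tau_i}$-measurable }\xi_i\in\{-1,1\}.
\end{equation}

Take independent uniform variables $U_i\in[0,1]$ on an auxiliary space. Put $\xi_i=1$ if
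$U_i<(2+a_i)/4$ and $\xi_i=-1$ otherwise, and let $Y=\sum\xi_iy_i$. Fix a point of the
original space, so that the sum is finite. The $\xi_i$ are independent, with mean $a_i/2$,
variance $v_i\ge3/4$ and centred fourth moment at most $\frac94v_i\le3v_i^2$. Hence
$\E_UY=S/2$ and $\E_UY^4\le24(\E_UY^2)^2$. By the Paley--Zygmund inequality,
$\P_U(|Y|\ge|S|/4)\ge3/128$. So $|S|\wedge\eta\le171\,\E_U[|Y|\wedge\eta]$. Since
\eqref{eq:signs} applies for each fixed value of $(U_i)$, Fubini's theorem concludes.
\end{proof}

We recall two classical facts; see \cite[Ch.~VII--VIII]{DM} and \cite[Ch.~III--IV]{Pro}.
The first is the Bichteler--Dellacherie theorem: $X$ is a semimartingale if the integrals
$\int_0^1H\,dX$ of elementary predictable processes with $|H|\le1$ are bounded in
probability. The second is that a semimartingale $Y$ on $[0,1]$ belongs to $\mathcal H^2$
under some equivalent probability with bounded density. Under that probability,
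\begin{equation}\label{eq:H2}
\E\Big|\int_0^1H\,dY\Big|\le C\|H\|_\infty\quad\text{for all bounded predictable }H.
\end{equation}

\begin{theorem}\label{thm:A}
Consider the properties
\begin{enumerate}
\item[(i)] $X$ is a semimartingale;
\item[(ii)] $\rho_X(\eps)=O(\eps)$ under some equivalent probability;
\item[(iii)] $\displaystyle\lim_{K\to\infty}\limsup_{\eps\to0}
\sup_{\pi,\pi'\in\Pi_\eps}\P\big(|Q^\pi-Q^{\pi'}|>K\eps\big)=0$.
\end{enumerate}
Then (i)$\Rightarrow$(ii)$\Rightarrow$(iii). If $V=\sum_s|\Delta X_s|$ is almost surely
finite, in particular if $X$ is continuous, the three properties are equivalent.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Compare $\pi$ and $\pi'$ with $\pi\cup\pi'$. By \eqref{eq:refine},
each difference is the integral against $X$ of a predictable process bounded by $2\eps$.
Now use \eqref{eq:H2}.

(ii)$\Rightarrow$(iii). Markov's inequality gives (iii) under the equivalent probability,
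and (iii) is invariant under equivalent changes of probability.

(iii)$\Rightarrow$(i). Let $H=\sum_{l=1}^mh_l\I_{(\sigma_{l-1},\sigma_l]}$ be elementary,
with $\sigma_0=0$, $\sigma_m=1$ and $|H|\le1$. Let $(\tau_i)$ be the partition
\eqref{eq:BK}, and put $I=\sum_{\tau_i<1}H_{\tau_i+}(X_{\tau_{i+1}}-X_{\tau_i})$. If
$(\tau_i,\tau_{i+1})$ contains $b$ of the times $\sigma_l$, the contributions of this cell
to $I$ and to $\int H\,dX$ differ by at most $4b\eps+2|\Delta X_{\tau_{i+1}}|$. So
$|I-\int H\,dX|\le4m\eps+2V$.

Among the indices with $\tau_i<1$, call $i$ good if $i\ge1$ and
$|\Delta X_{\tau_i}|\le\eps$. At most $1+V/\eps$ indices are not good, and together they
contribute at most $\eps+2V$ to $|I|$. For good $i$ we have
$|X_{\tau_i}-X_{\tau_{i-1}}|\ge\eps$, and $X$ oscillates by at most $5\eps$ on
$[\tau_{i-1},\tau_{i+1})$. Apply Lemma~\ref{lem:delay} in $\Pi_{5\eps}$, with
$\tau_i'=\tau_{i+1}$, $w_i=\eps H_{\tau_i+}\I_{\{i\text{ good}\}}$ and $\eta=K\eps$.
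Letting $\eps\to0$,
\[
\P\Big(\Big|\int_0^1 H\,dX\Big|>K+1+4V\Big)\le C_0\limsup_{\eps\to0}
\sup_{\pi,\pi'\in\Pi_{5\eps}}\E\Big[\frac{|Q^\pi-Q^{\pi'}|}{K\eps}\wedge1\Big].
\]
The right side does not depend on $H$, and by (iii) it tends to $0$ as $K\to\infty$. The
Bichteler--Dellacherie theorem gives (i).
\end{proof}

\begin{remark}
The condition on the jumps cannot be dropped. Let $0<t_1<t_2<\dots$ tend to $1$ and let
$x=\sum_kk^{-1}\I_{[t_{2k-1},t_{2k})}$. A partition in $\Pi_\eps$ contains every jump time
with $1/k>\eps$, and the other bumps contribute at most $2\sum_{k\ge1/\eps}k^{-2}$ to the
sum. So $\rho_x(\eps)=O(\eps)$, although $x$ is deterministic and of infinite variation.
\end{remark}

\section{H\"older rates and finite \texorpdfstring{$p$}{p}-variation}\label{sec:holder}

From now on there is no assumption on the jumps. Put $\eps_j=2^{-j}$. We define optional
partitions $\lambda_0\subset\lambda_1\subset\dots$ as follows. Let $\lambda_0$ be
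\eqref{eq:BK} with $\eps=1$. For $j\ge1$, the successor of $\tau$ in $\lambda_j$ is the
first $t>\tau$ such that $|X_t-X_\tau|\ge\eps_j$ or $t\in\lambda_{j-1}$.

We write $J=[s_J,t_J]$ for a cell of $\lambda_j$, and $\delta_JY=Y_{t_J}-Y_{s_J}$. Cells
are enumerated from left to right, so that $s_J$ and $t_J$ are stopping times. On
$[s_J,t_J)$ we have $|X-X_{s_J}|<\eps_j$, so $\lambda_j\in\Pi_{2\eps_j}$. Put
\[
\Gamma=\sup_jQ^{\lambda_j}(X).
\]
Each point of $\lambda_j\setminus\lambda_{j-1}$ ends a cell with $|\delta_JX|\ge\eps_j$.
So there are at most $\Gamma\eps_j^{-2}$ such points, and $\lambda_k$ has at most
$1+2\Gamma\eps_k^{-2}$ cells.

\begin{lemma}\label{lem:measure}
Let $m_j\ge1$ satisfy $\sum_{j\ge1}m_j\rho_X(4\eps_j)<\infty$. There are numbers $e_j$ with
$\sum m_je_j<\infty$ and an equivalent probability under which $(1+X^*)(1+\Gamma)$ is
integrable and the following hold.
\begin{enumerate}
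\item[(a)] $\E(Q^{\lambda_k}-Q^\pi)^+\le e_j$ for $k\ge j\ge1$ and all optional
$\pi\supset\lambda_j$.
\item[(b)] For each cell $J$ of $\lambda_j$, let $\sigma_J\in J$ be a stopping time and let
$w_J\in[-1,1]$ be $\F_{s_J}$-measurable. If $j\ge1$, then
\[
\E\Big|\sum_{J:\,s_J\notin\lambda_{j-1}}w_J(X_{\sigma_J}-X_{s_J})\Big|\le e_j/\eps_j .
\]
\item[(c)] For $j\ge0$, the same sum taken over all cells of $\lambda_j$ has $L^1$ norm at
most $v_j:=C+\sum_{1\le i\le j}e_i/\eps_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sum_j\E[|Q^{\lambda_j}-Q^{\lambda_{j-1}}|\wedge1]<\infty$, the sums $Q^{\lambda_j}$
converge almost surely and $\Gamma<\infty$. Choose $1\le\ell_j\uparrow\infty$ with
$\sum m_j\ell_j\rho_X(4\eps_j)<\infty$. The variable
\[
\Lambda=(1+X^*)(1+\Gamma)+\sum_jm_j\Gamma\I_{\Gamma>\ell_j}
\]
is finite. Let $d\P'=c\,\Lambda^{-1}d\P$, where $c$ normalizes. If $0\le Y\le2\Gamma$ and
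$\E[Y\wedge1]\le C_0\rho_X(4\eps_j)$, then
\[
\E'Y\le2cC_0\ell_j\rho_X(4\eps_j)+2\E'[\Gamma;\Gamma>\ell_j]=:e_j ,
\]
and $\sum m_je_j<\infty$. This gives (a).

For (b), let $Y$ be $\eps_j$ times the modulus of the sum. If $s_J\notin\lambda_{j-1}$, the
preceding cell has an increment of size at least $\eps_j$ and lies in the same cell of
$\lambda_{j-1}$ as $J$. So Lemma~\ref{lem:delay} applies in $\Pi_{4\eps_j}$. Moreover
$Y\le\sum_{s_J\notin\lambda_{j-1}}\big(\eps_j^2+(\delta_JX)^2\big)\le2\Gamma$.

For (c), group the cells according to the least $i$ with $s_J\in\lambda_i$. For $i\ge1$
use (b) at level $i$. The group $i=0$ contributes at most $2X^*(1+\Gamma)$.
\end{proof}

Write $\|Y\|_{(p)}$ for the $p$-variation seminorm of a path. In the next two propositions
we assume $\rho_X(\eps)=O(\eps^\alpha)$ with $0<\alpha\le1$. We fix $0<\gamma<\alpha/2$ and
work under the probability of Lemma~\ref{lem:measure} with $m_j=\eps_j^{-2\gamma}$. Then
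$v_k\le C\eps_k^{2\gamma-1}$.

\begin{proposition}\label{prop:approx}
For each $k\ge0$ there is a process $Y^k$ with $|Y^k-X|\le3\eps_k$ which is the sum of a
square integrable martingale and a process $F^k$ with
$\E\|F^k\|_{(1)}\le C\eps_k^{\gamma-1}$.
\end{proposition}

\begin{proof}
For a cell $J$ of $\lambda_k$ put
\[
U^J_t=\E[\delta_JX\mid\F_t],\qquad
\sigma_J=\inf\{t\ge s_J:|U^J_t|>2\eps_k\}\wedge t_J .
\]
Call $J$ bad if $\sigma_J<t_J$, and let $\nu$ be the number of bad cells. Define
$Y^k_t=X_{s_J}+U^J_t\I_{t<\sigma_J}$ on $[s_J,t_J)$, and $Y^k_1=X_1$. Then
$|Y^k-X|\le3\eps_k$. The martingale $\sum_J(U^J_{t\wedge\sigma_J}-U^J_{t\wedge s_J})$ has
second moment at most $\E\Gamma$. Subtracting it from $Y^k$ leaves
\[
F^k_t=X_0+\sum_JU^J_{s_J}\I_{t\ge s_J}
+\sum_{J\text{ bad}}\big(\delta_JX\,\I_{t\ge t_J}-U^J_{\sigma_J}\I_{t\ge\sigma_J}\big).
\]
Lemma~\ref{lem:measure}(c), applied to the full increments with
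$w_J=\operatorname{sgn}U^J_{s_J}$, gives $\E\sum|U^J_{s_J}|\le v_k$. Being bad is an
$\F_{\sigma_J}$-measurable event, so
\[
\E\|F^k\|_{(1)}\le v_k+2\,\E\sum_{J\text{ bad}}|\delta_JX|
\le v_k+2(\E\nu\;\E\Gamma)^{1/2}.
\]

Let $\xi_J=\operatorname{sgn}U^J_{\sigma_J}$ on bad cells and $\xi_J=0$ on the others. On a
bad cell, $\E[\xi_J(X_{t_J}-X_{\sigma_J})\mid\F_{\sigma_J}]\ge\eps_k$. Also
$\xi_J(X_{t_J}-X_{\sigma_J})=X_{\sigma_J^+}-X_{\sigma_J^-}$, where the stopping time
$\sigma_J^\pm$ equals $t_J$ on $\{\xi_J=\pm1\}$ and $\sigma_J$ elsewhere. Two applications
of Lemma~\ref{lem:measure}(c) give $\eps_k\E\nu\le2v_k$. So
$\E\nu\le C\eps_k^{2\gamma-2}$, and the bound follows.
\end{proof}

We shall use L\'epingle's theorem \cite{Lep}: for $r>2$, semimartingales have finite
$r$-variation, and $\E\|N\|_{(r)}^2\le C_r\E N_1^2$ for every martingale $N$.

\begin{proposition}\label{prop:pvar}
$X$ is the sum of a martingale and a process of finite $p$-variation for every
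$p>2-\gamma$.
\end{proposition}

\begin{proof}
The process $G^k=Y^{k+1}-Y^k$ is bounded by $5\eps_k$. Compensating $F^{k+1}-F^k$, write
$G^k=G^k_0+N^k+D^k$. Here $N^k$ is an $\mathcal H^1$ martingale, $D^k$ is predictable, both
vanish at $0$, and $\E\|D^k\|_{(1)}\le C\eps_k^{\gamma-1}$. As $\Delta D^k$ is the
predictable projection of $\Delta G^k$, we have $|\Delta D^k|\le10\eps_k$. Integration by
parts gives
\[
\E[G^k]_1\le25\eps_k^2+10\eps_k\E\|D^k\|_{(1)}\le C\eps_k^\gamma .
\]
Also $\E[D^k]_1\le10\eps_k\E\|D^k\|_{(1)}$. Hence $\E(N^k_1)^2\le C\eps_k^\gamma$. So
$\sum_kN^k$ converges, in $L^2$ and almost surely uniformly, to a martingale. Since
$X=Y^0+\sum_kG^k$, it remains to show that $\sum_k\|D^k\|_{(p)}<\infty$.

We may assume $p<2$. Choose $\beta<\gamma$ and $r>2$ such that $2-p<\beta$ and
$\vartheta:=(r-p)/(r-1)<\beta$. By L\'epingle's theorem and the Borel--Cantelli lemma,
almost surely, for all large $k$,
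\[
\|D^k\|_{(1)}\le\eps_k^{\beta-1},\qquad\|N^k\|_{(r)}\le\eps_k^{\beta/2}.
\]
An increment of $D^k$ of size greater than $20\eps_k$ is at most twice the size of the
corresponding increment of $N^k$. Treat small and large increments separately, and apply
H\"older's inequality to the large ones with $p=\vartheta+r(1-\vartheta)$. This gives
\begin{align*}
\|D^k\|_{(p)}^p&\le(20\eps_k)^{p-1}\|D^k\|_{(1)}
+\|D^k\|_{(1)}^{\vartheta}\big(2\|N^k\|_{(r)}\big)^{r(1-\vartheta)}\\
&\le C\big(\eps_k^{\beta+p-2}+\eps_k^{\beta-\vartheta}\big).
\end{align*}
Both exponents are positive.
\end{proof}

We obtain a characterization of the processes known as $p$-semimartingales; see \cite{Nor}.

\begin{theorem}\label{thm:B}
For an adapted c\`adl\`ag process $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $X=M+A$, where $M$ is a local martingale and $A$ has finite $p$-variation for
some $p\in[1,2)$;
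\item[(ii)] $\rho_X(\eps)=O(\eps^\alpha)$ for some $\alpha\in(0,1]$, under some equivalent
probability.
\end{enumerate}
Given $p$, one can take any $\alpha<2/p-1$. Given $\alpha$, one can take any
$p>2-\alpha/2$.
\end{theorem}

\begin{proof}
Property (i) is invariant under equivalent changes of probability, by Girsanov's theorem.
So (ii)$\Rightarrow$(i) follows from Proposition~\ref{prop:pvar}.

Assume (i) and let $0<\alpha<2/p-1$. Choose $2<r<q$ with $1/p+1/q>1$ and $1-r/q=\alpha$.
Then $\|X\|_{(r)}<\infty$. For $\pi\in\Pi_\eps$, the process $H_t=X_t-X_{\pi(t)}$
satisfies $H_0=0$, $|H|\le\eps$ and $\|H\|_{(r)}\le2\|X\|_{(r)}$. Hence
$\|H\|_{(q)}\le2\eps^\alpha\|X\|_{(r)}^{1-\alpha}$. For $\pi'\supset\pi$,
\eqref{eq:refine} reads
\[
Q^\pi-Q^{\pi'}=2\sum H_\tau(M_{\tau'}-M_\tau)+2\sum H_\tau(A_{\tau'}-A_\tau).
\]
By Young's inequality for finite sums \cite{You}, the last sum has modulus at most
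$C\|H\|_{(q)}\|A\|_{(p)}\le R\eps^\alpha$, where the finite random variable $R$ does not
depend on $\eps,\pi,\pi'$. Pass to an equivalent probability under which $R$ is integrable,
and then to one with bounded density under which $M$ satisfies \eqref{eq:H2}. Then
$\E|Q^\pi-Q^{\pi'}|\le C\eps^\alpha$ for $\eps\le1$. Two arbitrary elements of $\Pi_\eps$
are compared through their union.
\end{proof}

\section{Logarithmic rates and Dirichlet processes}\label{sec:log}

Throughout this section we assume
\begin{equation}\label{eq:dini}
\sum_{j\ge2}\rho_X(2^{-j})\log j<\infty .
\end{equation}
We work under the probability of Lemma~\ref{lem:measure} with
$m_j=\lceil2\log_2(j+1)\rceil$. Then $\sum2^{-m_j}<\infty$ and $\eps_kv_k\to0$. By
Proposition~\ref{prop:basic}, $\sum(\Delta X)^2\le[X]_1\le\Gamma$. For square integrable
martingales vanishing at $0$ we write $(N,N')=\E N_1N_1'$ and $\|N\|^2=(N,N)$.

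As in \cite{F81b,GR}, we start from discrete Doob decompositions. For a cell $J$ of
$\lambda_k$, let $u_J$ be the point of $[-\eps_k,\eps_k]$ nearest to $\delta_JX$, and put
\[
z_J=\delta_JX-u_J,\qquad d_J=\E[u_J\mid\F_{s_J}].
\]
Since $|X_{t_J-}-X_{s_J}|\le\eps_k$, we have $|z_J|\le|\Delta X_{t_J}|$. Let $M^k$ be the
martingale with terminal value $\sum_J(u_J-d_J)$. Then $\|M^k\|^2\le\E\Gamma$, and
$|M^k-M^k_{s_J}|\le2\eps_k$ on $J$. For every square integrable martingale $N$,
\begin{equation}\label{eq:pair}
\E\,Q^{\lambda_k}(X,N)=(M^k,N)+\E\sum_Jz_J\,\delta_JN .
\end{equation}

The terms $z_J$ are handled as follows. Suppose that $|y_J|\le h$ and
$\E\sum y_J^2\le\E\Gamma$. Separating the jumps of size greater than $\eta$ gives
\begin{equation}\label{eq:jumps}
\E\sum_J|z_Jy_J|\le g(h):=\inf_{\eta>0}\Big\{\frac{h\,\E\Gamma}{\eta}
+\Big(\E\Gamma\;\E\sum_s(\Delta X_s)^2\I_{|\Delta X_s|\le\eta}\Big)^{1/2}\Big\}.
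\end{equation}
The function $g$ does not depend on $k$, and $g(0+)=0$.

\begin{lemma}\label{lem:limits}
As $k\to\infty$, the variables $Q^{\lambda_k}(M^k)$, $Q^{\lambda_k}(X,M^k)$ and $[M^k]_1$
all converge in $L^1$ to $[X]^c_1$.
\end{lemma}

\begin{proof}
For large $k$, a given jump time $s$ ends a cell $J$ of $\lambda_k$, and
$|z_J-\Delta X_s|\le2\eps_k$. By dominated convergence,
$\sum z_J^2\to\sum(\Delta X)^2$ and $Q^{\lambda_k}(X)\to[X]_1$ in $L^1$. With
\eqref{eq:jumps} for $y_J=u_J$, this gives $\sum u_J^2\to[X]_1^c$ in $L^1$. By
Lemma~\ref{lem:measure}(c) and \eqref{eq:jumps},
\[
\E\sum d_J^2=\E\sum d_J\,\delta_JX-\E\sum d_Jz_J\le\eps_kv_k+g(\eps_k)\to0 .
\]
The claims for $Q^{\lambda_k}(M^k)=\sum(u_J-d_J)^2$ and
$Q^{\lambda_k}(X,M^k)=\sum(u_J+z_J)(u_J-d_J)$ follow. Finally,
$Q^{\lambda_k}(M^k)-[M^k]_1$ is the integral against $M^k$ of a predictable process bounded
by $4\eps_k$, so it tends to $0$ in $L^2$.
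\end{proof}

We want to show that $(M^k)$ converges. Summing the norms $\|M^{j}-M^{j-1}\|$ would cost a
square root of the rate. We estimate instead the scalar products of these differences with
a single martingale close to $M^k$. That martingale must have small oscillation at all
coarser scales at once. The next lemma makes its construction possible.

\begin{lemma}\label{lem:mass}
There is a summable sequence $(f_j)$ with the following property. Let $1\le j<k$. For each
cell $I$ of $\lambda_j$, let $\sigma_I\in\lambda_k\cap I$ be a stopping time, and let
$\nu=\#\{I:\sigma_I<t_I\}$. Then, with $J$ ranging over cells of $\lambda_k$,
\[
\E\sum_I\sum_{J\subset[\sigma_I,t_I]}u_J^2\le13\,\eps_j^2\,\E\nu+f_j .
\]
\end{lemma}

\begin{proof}
Suppose $\sigma_I<t_I$. Let $y$ be the increment of $X$ over the last $\lambda_k$-cell in
$I$, and write $X_{t_I}-X_{\sigma_I}=x+y$. Then $|x|\le2\eps_j$ and
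$|y|\le\eps_j+|\Delta X_{t_I}|$. Summing over $J\subset[\sigma_I,t_I]$,
\begin{align*}
\sum u_J^2&\le\sum(\delta_JX)^2-y^2+\eps_j^2\\
&\le\Big[\sum(\delta_JX)^2-(x+y)^2\Big]+13\eps_j^2
+4\eps_j|\Delta X_{t_I}|\I_{|\Delta X_{t_I}|>\eps_j}.
\end{align*}
The brackets add up over $I$ to $Q^{\lambda_k}-Q^\pi$, where the optional partition
$\pi\supset\lambda_j$ is $\lambda_k$ without its points in the intervals $(\sigma_I,t_I)$.
By Lemma~\ref{lem:measure}(a), the claim holds with
\[
f_j=e_j+4\eps_j\E\sum_s|\Delta X_s|\I_{|\Delta X_s|>\eps_j}.
\]
This sequence is summable because $\sum_j\eps_j\I_{\eps_j<a}\le2a$.
\end{proof}

\begin{proposition}\label{prop:test}
There is a sequence $\eta_n\to0$ such that for all $1\le n<k$ one can find a martingale
$N$, with $N_0=0$, satisfying
\begin{enumerate}
\item[(i)] $\|N\|^2\le\E\Gamma$ and $\|N-M^k\|\le\eta_n$;
\item[(ii)] $|N-N_{s_J}|\le2\eps_k$ on each cell $J$ of $\lambda_k$, and
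$|N-N_{s_I}|\le9m_j\eps_j$ on each cell $I$ of $\lambda_j$, for $n\le j<k$;
\item[(iii)] $\E\big|Q^{\pi\cup\lambda_n}(X,N)-Q^{\pi\cup\lambda_k}(X,N)\big|\le\eta_n$ for
every optional partition $\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $N$ recursively over the cells $J$ of $\lambda_k$. On $J$ put
$N-N_{s_J}=\chi_J(M^k-M^k_{s_J})$, where $\chi_J=1$ if
\[
|N_{s_J}-N_{\lambda_j(s_J)}|<8m_j\eps_j\quad\text{for all }n\le j<k,
\]
and $\chi_J=0$ otherwise. As $\chi_J$ is $\F_{s_J}$-measurable, $N$ is a martingale and
$\|N\|\le\|M^k\|$. Once the $j$-th threshold is reached, $N$ stays constant until the end
of the current cell of $\lambda_j$. The overshoot is at most $2\eps_k\le\eps_j$. This
proves (ii).

For (i) we use an iteration of John--Nirenberg type. Fix $j\in[n,k)$. For a cell $I$ of
$\lambda_j$ and an integer $m\ge0$, let $\sigma_I^m$ be the first
$s\in\lambda_k\cap[s_I,t_I)$ with $|N_s-N_{s_I}|\ge8m\eps_j$, or $t_I$ if there is none.
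Put
\[
\nu_m=\#\{I:\sigma^m_I<t_I\},\qquad
\mu^j_m=\E\sum_I\sum_{J\subset[\sigma_I^m,t_I]}u_J^2 .
\]
If $\sigma_I^{m+1}<t_I$, then $N$ changes by at least $7\eps_j$ between $\sigma_I^m$ and
$\sigma_I^{m+1}$. By orthogonality of martingale increments,
\[
49\,\eps_j^2\,\E\nu_{m+1}\le\E\sum_I\big(N_{\sigma_I^{m+1}}-N_{\sigma_I^m}\big)^2\le\mu^j_m .
\]
Lemma~\ref{lem:mass} now gives $\mu^j_{m+1}\le\frac12\mu^j_m+f_j$, so that
$\mu^j_m\le2^{-m}\E\Gamma+2f_j$. A cell with $\chi_J=0$ lies in $[\sigma_I^{m_j},t_I]$ for
some $j$ and some cell $I$ of $\lambda_j$. Hence
\[
\|N-M^k\|^2\le\E\sum_J(1-\chi_J)u_J^2\le\sum_{j\ge n}\big(2^{-m_j}\E\Gamma+2f_j\big),
\]
which tends to $0$ as $n\to\infty$.

For (iii), let $n<j\le k$ and apply \eqref{eq:refine} to
$\pi\cup\lambda_{j-1}\subset\pi\cup\lambda_j$. The difference of the two covariations is
\[
\sum_{\tau\in\lambda_j\setminus\lambda_{j-1}}(N_\tau-N_{\tau^\circ})(X_{\tau'}-X_\tau)
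+\sum_{\tau\in\lambda_j\setminus\lambda_{j-1}}(X_\tau-X_{\tau^\circ})(N_{\tau'}-N_\tau).
\]
Here $\tau^\circ$ is the last point of $\pi\cup\lambda_{j-1}$ in $[0,\tau]$, and $\tau'$
is the successor of $\tau$ in $\pi\cup\lambda_j$; terms with $\tau\in\pi$ vanish. The
points $\tau^\circ$ and $\tau$ lie in the same half-open cell of $\lambda_{j-1}$. So
$|N_\tau-N_{\tau^\circ}|\le36m_j\eps_j$ by (ii), and $|X_\tau-X_{\tau^\circ}|\le4\eps_j$.
By Lemma~\ref{lem:measure}(b), the first sum has $L^1$ norm at most $36m_je_j$. The second
is a martingale transform with $L^2$ norm at most $4\eps_j(\E\Gamma)^{1/2}$. The sum of
these bounds over $j>n$ tends to $0$ as $n\to\infty$.
\end{proof}

\begin{proposition}\label{prop:M}
The martingales $M^k$ converge in norm to a continuous martingale $M$, and
$[M]_1=[X]^c_1$.
\end{proposition}

\begin{proof}
Let $n<k$ and take $N$ from Proposition~\ref{prop:test}. Use (iii) with $\pi=\{0,1\}$, and
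\eqref{eq:pair} and \eqref{eq:jumps} at levels $n$ and $k$. This gives
\[
|(M^k-M^n,N)|\le\eta_n+g(9m_n\eps_n)+g(2\eps_k).
\]
By (i), replacing $N$ with $M^k$ costs at most $2\eta_n(\E\Gamma)^{1/2}$. So
$(M^k-M^n,M^k)\to0$ as $n\to\infty$, uniformly in $k>n$. By Lemma~\ref{lem:limits},
$\|M^k\|^2\to\E[X]_1^c$. Therefore
\[
\|M^k-M^n\|^2=\|M^n\|^2-\|M^k\|^2+2(M^k-M^n,M^k)\to0 .
\]
The jumps of $M^k$ have size at most $4\eps_k$, so the limit is continuous by Doob's
inequality. Its bracket at time $1$ is given by Lemma~\ref{lem:limits}.
\end{proof}

\begin{theorem}\label{thm:C}
An adapted c\`adl\`ag process which satisfies \eqref{eq:dini} under some equivalent
probability is a Dirichlet process. This applies in particular if
$\rho_X(\eps)=O\big((\log1/\eps)^{-a}\big)$ for some $a>1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dir} we may keep the probability used in this section. Let $M$ be the
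martingale of Proposition~\ref{prop:M}. We identify its covariation with $X$ along
arbitrary optional partitions.

Fix $\pi$, $n$ and $R>0$. For $k>n$ take $N$ from Proposition~\ref{prop:test}, and write
\begin{align*}
Q^{\pi\cup\lambda_n}(X,M)-[X]_1^c={}&Q^{\pi\cup\lambda_n}(X,M-N)\\
&+\big(Q^{\pi\cup\lambda_n}(X,N)-Q^{\pi\cup\lambda_k}(X,N)\big)\\
&+\big(Q^{\pi\cup\lambda_k}(X,N)-Q^{\lambda_k}(X,N)\big)\\
&+Q^{\lambda_k}(X,N-M^k)+\big(Q^{\lambda_k}(X,M^k)-[X]_1^c\big).
\end{align*}
On $\{Q^{\pi\cup\lambda_n}(X)\le R\}$, the first term has $L^1$ norm at most
$\sqrt R\,(\eta_n+\|M-M^k\|)$, by the Cauchy--Schwarz inequality. The second has $L^1$ norm
at most $\eta_n$. By \eqref{eq:refine}, the third has modulus at most
$16\eps_kX^*\,\#\pi$. The fourth has $L^1$ norm at most $\eta_n(\E\Gamma)^{1/2}$. The fifth
tends to $0$ by Lemma~\ref{lem:limits}. Letting $k\to\infty$,
\[
\E\big[|Q^{\pi\cup\lambda_n}(X,M)-[X]_1^c|\wedge1\big]
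\le\P\big(Q^{\pi\cup\lambda_n}(X)>R\big)+(C+\sqrt R)\,\eta_n .
\]

Now let $|\pi_l|\to0$ in probability, and take $\pi=\pi_l$. By \eqref{eq:fixed},
\[
\limsup_{l\to\infty}\E\big[|Q^{\pi_l}(X,M)-[X]_1^c|\wedge1\big]
\le\P([X]_1\ge R)+(C+\sqrt R)\,\eta_n .
\]
Letting $n\to\infty$ and then $R\to\infty$ shows that $Q^{\pi_l}(X,M)\to[X]_1^c$. So
$A=X-M$ satisfies
\[
Q^{\pi_l}(A)\to[X]_1-2[X]^c_1+[M]_1=\sum_s(\Delta A_s)^2
\]
in probability. Thus $A$ has invariant quadratic variation and $[A]^c=0$.
\end{proof}

\section{Invariance without a decomposition}\label{sec:example}

Call $\varphi:(0,1]\to(0,\infty)$ a \emph{regular rate} if $\varphi$ is nondecreasing,
$\varphi(0+)=0$, and $\varphi(\eps)/\sqrt\eps$ is nonincreasing. We first show that a
process has invariant quadratic variation if it is close to a Brownian motion at each
scale, even when that Brownian motion changes with the scale.

\begin{lemma}\label{lem:flat}
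Let $\varphi$ be a regular rate and let $X$ be continuous. Suppose that there are a
constant $K$ and $(\F_t)$-Brownian motions $W^k$, $k\ge0$, such that
\begin{equation}\label{eq:flat}
|(X-W^k)_t-(X-W^k)_s|\le K\varphi(\eps_k)\eps_k\qquad\text{whenever }|t-s|\le\eps_k^2 .
\end{equation}
Then $\E|Q^\pi_t(X)-t|\le C\varphi(\eps)$ for all $t$, all $\eps\le1$ and all
$\pi\in\Pi_\eps$.
\end{lemma}

\begin{proof}
Let $\pi=(\tau_i)\in\Pi_\eps$ and $h_i=\tau_{i+1}-\tau_i$. Take $k$ with
$\eps_{k+1}<\eps\le\eps_k$. If $t-\pi(t)\ge m\eps_k^2$, then the increments of $W^k$ over
the $m$ consecutive intervals of length $\eps_k^2$ ending at $t$ all have size at most
$(1+K\varphi(1))\eps_k$. This has probability $q^m$, for a constant $q<1$. Hence
\begin{equation}\label{eq:age}
\E\sum h_i^2=2\,\E\int_0^1(t-\pi(t))\,dt\le C\eps^2 .
\end{equation}

For $t\in(\tau_i,\tau_{i+1}]$, let $\kappa(t)$ be the integer $l$ with
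$\eps_{l+1}^2<t-\tau_i\le\eps_l^2$. The process $\kappa$ is predictable, so
$W=\sum_l\int\I_{\kappa=l}\,dW^l$ is a Brownian motion by L\'evy's theorem. Summing
\eqref{eq:flat} over the levels $l\ge\kappa(\tau_i+u)$ gives
\begin{equation}\label{eq:cone}
|(X-W)_{\tau_i+u}-(X-W)_{\tau_i}|\le C\varphi(\sqrt u)\sqrt u,\qquad0<u\le h_i .
\end{equation}
Regularity implies $\varphi(\sqrt u)^2\le\varphi(\eps)^2(1+u/\eps^2)$. So \eqref{eq:age}
and \eqref{eq:cone} give $\E Q_t^\pi(X-W)\le C\varphi(\eps)^2$.

Also $|W_s-W_{\pi(s)}|\le\eps+C\sqrt{s-\pi(s)}$ by \eqref{eq:cone}, whence
\[
\E\big(Q^\pi_t(W)-t\big)^2=4\,\E\int_0^t(W_s-W_{\pi(s)})^2\,ds\le C\eps^2
\le C\varphi(\eps)^2 .
\]
Expanding $Q_t^\pi(W+(X-W))$ and using the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{theorem}\label{thm:D}
Let $\varphi$ be a regular rate with $\sum_j\varphi(2^{-j})=\infty$, for instance
$\varphi(\eps)=1/\log(e^2/\eps)$. In the filtration of a planar Brownian motion
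$(B^1,B^2)$, there is a continuous process $X$ such that
\begin{enumerate}
\item[(i)] $X$ has invariant quadratic variation $[X]_t=t$, and $\rho_X\le C\varphi$;
\item[(ii)] one of $X+B^1$ and $X+B^2$ does not have invariant quadratic variation;
\item[(iii)] $X$ is not a Dirichlet process.
\end{enumerate}
\end{theorem}

\begin{proof}
Replace $\varphi$ with $\min\{\varphi(\eps),1/\log(e^2/\eps)\}$. This is a regular rate,
and its series still diverges by Cauchy's condensation test. So $\theta_j=\varphi(\eps_j)$
satisfies $\sum\theta_j=\infty$ and $\sum\theta_j^2<\infty$.

\emph{Construction.} We define predictable angles $\psi^j$, starting from $\psi^0=0$, and
Brownian motions
\[
W^j=\int\cos\psi^j\,dB^1+\int\sin\psi^j\,dB^2 .
\]
Given $\psi^j$, consider the grid $\pi_j$ with points $t_l=l\eps_j^2$. Put
$\psi^{j+1}=\psi^j+\theta_ja^j$, where $a^j=1$ on $(t_l,\zeta_l]$ and $a^j=0$ on
$(\zeta_l,t_{l+1}]$. Here $\zeta_l$ is the first time at which $D^j=W^{j+1}-W^j$ has moved
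by $c_j\eps_j$ from its value at $t_l$, capped at $t_{l+1}$, and
$c_j=|e^{\ii\theta_j}-1|\le\theta_j$. Until $\zeta_l$, the process $D^j/c_j$ moves as a
Brownian motion. By scaling,
\begin{equation}\label{eq:mean}
\E[\zeta_l-t_l\mid\F_{t_l}]=b\,\eps_j^2
\end{equation}
for a universal constant $b\in(0,1)$.

Let $F^j$ be continuous and affine between grid points, with $F^j_0=0$ and
$F^j_{t_{l+1}}=D^j_{t_l}$. It is adapted, has Lipschitz constant at most
$\theta_j/\eps_j$, and satisfies $|D^j-F^j|\le2\theta_j\eps_j$. Define
\[
X=W^0+\sum_{j\ge0}(D^j-F^j).
\]

\emph{Proof of (i).} We have $X-W^k=\sum_{j\ge k}(D^j-F^j)-\sum_{j<k}F^j$. Regularity
gives $\theta_j/\eps_j\le2^{-(k-j)/2}\theta_k/\eps_k$ for $j<k$. So \eqref{eq:flat} holds
with $K=11$, and Lemma~\ref{lem:flat} applies.

\emph{Proof of (ii) and (iii).} Let $i<j$. On each interval of $\pi_j$, replace $a^i$ with
its right limit at the left endpoint. This changes $a^i$ on at most one interval of $\pi_j$
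in each interval of $\pi_i$. By \eqref{eq:mean},
\[
\Big|\E\int_0^1(a^i_t-b)(a^j_t-b)\,dt\Big|\le4^{i-j}.
\]
Put $\Theta_k=\sum_{j<k}\theta_j$. Since $\sum\theta_j^2<\infty$, the processes
$\psi^k-b\Theta_k$ converge in $L^2(d\P\,dt)$ to some $\psi$. By \eqref{eq:flat},
$Q_t^{\pi_k}(X-W^k)\le C\theta_k^2$. Hence, in probability,
\begin{align*}
Q_t^{\pi_k}(X,B^1)+\ii\,Q_t^{\pi_k}(X,B^2)&=\int_0^te^{\ii\psi^k_s}\,ds+o(1)\\
&=e^{\ii b\Theta_k}\int_0^te^{\ii\psi_s}\,ds+o(1).
\end{align*}
For some $t$, the last integral is nonzero with positive probability. The sequence
$e^{\ii b\Theta_k}$ has no limit, because $\Theta_k\to\infty$ with steps tending to $0$.
So one of the two covariations does not converge. Polarization and
Proposition~\ref{prop:basic} give (ii), and Lemma~\ref{lem:dir} then gives (iii).
\end{proof}

\begin{remark}
Theorems~\ref{thm:C} and~\ref{thm:D} decide every rate $(\log1/\eps)^{-a}$. They leave open
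the rates for which $\sum\varphi(2^{-j})$ converges and $\sum\varphi(2^{-j})\log j$
diverges.
\end{remark}

\section{Some applications}\label{sec:appl}

We first return to the multidimensional problem of \cite[Sec.~3]{CC}. Under
\eqref{eq:dini}, conditions on the separate coordinates suffice for all covariations to
exist. By Theorem~\ref{thm:D}, invariance alone does not suffice.

\begin{corollary}
Suppose that each coordinate of $\mathbf X=(X^1,\dots,X^d)^{\top}$ satisfies
\eqref{eq:dini} under some equivalent probability. Then there is a continuous local
martingale $\mathbf M$ such that, for all optional partitions with $|\pi_n|\to0$ in
probability,
\[
\sum_{\pi_n\ni\tau_i\le\,\cdot}(\mathbf X_{\tau_{i+1}}-\mathbf X_{\tau_i})
(\mathbf X_{\tau_{i+1}}-\mathbf X_{\tau_i})^{\top}\longrightarrow
[\mathbf M]+\sum_{s\le\,\cdot}\Delta\mathbf X_s\Delta\mathbf X_s^{\top}
\]
in probability for the Skorokhod topology, all paths being held constant after time $1$.
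\end{corollary}

\begin{proof}
By Theorem~\ref{thm:C} and Lemma~\ref{lem:dir}, all $X^i$ and $X^i+X^j$ are Dirichlet
processes. By Proposition~\ref{prop:basic}, every subsequence has a further subsequence
along which, almost surely, the mesh vanishes and their sums $Q_t^{\pi_n}$ converge for all
$t$, to limits whose jumps are the squared jumps of the paths. By \cite[Sec.~2--3]{CC},
these pathwise properties imply Skorokhod convergence of the matrix sums. Polarization
identifies the limit.
\end{proof}

Next, the martingale assumption in L\'evy's characterization of Brownian motion can be
traded for stability under sampling.

\begin{corollary}
Let $X$ be continuous, satisfy \eqref{eq:dini}, and have $[X]_t=t$. Then $X=W+A$, where $W$
is an $(\F_t)$-Brownian motion and $[A]=0$. The process $A$ has finite variation if and
only if $\rho_X(\eps)=O(\eps)$ under some equivalent probability.
\end{corollary}

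\begin{proof}
The decomposition follows from Theorem~\ref{thm:C}, Lemma~\ref{lem:dir} and L\'evy's
theorem. A continuous semimartingale with zero quadratic variation has finite variation, so
the last assertion follows from Theorem~\ref{thm:A}.
\end{proof}

Finally, the mechanism of Lemma~\ref{lem:delay} is visible on a single path, with no rate
and no probability. Let $x$ be a continuous function and $h_n\downarrow0$. Let $\pi_n$ be
the partition \eqref{eq:BK} for $x$ with $\eps=h_n$. The signs of its increments, the last
one excepted, form a string of symbols $+$ and $-$. For a nonempty word $w$ and
$e\in\{0,1\}$, let $\pi_n^{w,e}$ be obtained from $\pi_n$ by skipping the points whose
index has parity $e$ and at which an occurrence of $w$ ends. These rules are
non-anticipative.

\begin{proposition}
Suppose that $Q^{\pi_n}(x)$ and all the sums $Q^{\pi_n^{w,e}}(x)$ tend to the same limit
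$q\in(0,\infty)$. Then every word of length $m$ has limiting frequency $2^{-m}$ in the
$n$-th string, as for a fair coin.
\end{proposition}

\begin{proof}
Let $c_n(w)$ be $h_n^2$ times the number of occurrences of $w$. Then
$c_n(+)+c_n(-)\to q$, and $c_n(+)-c_n(-)=O(h_n)$ by telescoping. By \eqref{eq:refine},
\[
Q^{\pi_n^{w,0}}(x)+Q^{\pi_n^{w,1}}(x)-2Q^{\pi_n}(x)
=\pm2\big(c_n(w+)-c_n(w-)\big)+O(h_n^2),
\]
where the sign is the last symbol of $w$. The left side tends to $0$. Since
$c_n(w+)+c_n(w-)=c_n(w)+O(h_n^2)$, induction on the length gives $c_n(w)\to2^{-m}q$.
\end{proof}

\end{document}
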